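\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
\begin{document}
\title{Anticanonical divisors and symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Two K\"ahler forms on a compact complex manifold are joined by a segment of symplectic forms. Hence the following notion does not depend on any choice of metrics.

\begin{Defi} Two compact K\"ahler manifolds $X$ and $Y$ are symplectically equivalent if there is a diffeomorphism $\psi:X\to Y$ such that the pull-back of a K\"ahler form of $Y$ is joined to a K\"ahler form of $X$ by a path of symplectic forms.
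\end{Defi}

Such a diffeomorphism preserves the canonical class, and one would like to know which positivity properties of this class it preserves. The basic result is due to Koll\'ar \cite{kollar} and Ruan \cite{ruan}.

\begin{theo}\label{KR} A projective manifold symplectically equivalent to a uniruled one is uniruled.
\end{theo}

Combined with \cite{bdpp}, this says that the pseudo-effectivity of $K$ is a symplectic invariant of projective manifolds. Koll\'ar conjectured that rational connectedness is also invariant. This was proved by Tian \cite{tian} in dimension $3$, and by Tausik \cite{tausik} when one of the two manifolds is toric.

We are concerned here with the class $-K$. Its ampleness is not invariant, as the Hirzebruch surfaces show. However, a smooth degeneration of Fano manifolds always has big anticanonical class, by semicontinuity. Recall also that a Fano manifold is a Mori dream space \cite{bchm}, so that all its nef divisors are semi-ample \cite{hukeel}. This leads to the following companion of Koll\'ar's conjecture, for which we know no reference.

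\begin{ques}\label{question} Let $Y$ be a projective manifold which is symplectically equivalent to a Fano manifold.
\begin{enumerate}
\item[(a)] Is $-K_Y$ big, or at least pseudo-effective?
\item[(b)] Is $Y$ a Mori dream space?
\end{enumerate}
\end{ques}

For surfaces both answers are positive. The surface $Y$ is then uniruled by Theorem \ref{KR} and has $b_1=0$, so it is rational. As $K_Y^2>0$ and the plurigenera vanish, Riemann--Roch shows that $-K_Y$ is big. Finally, a smooth rational surface with big anticanonical class is a Mori dream space \cite{tvv}.

Our main result is that the weakest form of (a) fails, even for a product of two projective spaces.

\begin{theo}\label{main} Let $B$ be a smooth projective $3$-fold and let $r\geq3$. There is a projective manifold $Y$ with the following properties.
\begin{enumerate}
\item For some K\"ahler form on $Y$, and some product K\"ahler form on $B\times\PP^{r-1}$, the two manifolds are symplectomorphic.
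\item The class $-K_Y$ is not pseudo-effective.
\end{enumerate}
In particular, for every $n\geq5$ there is a projective manifold symplectomorphic to $\PP^3\times\PP^{n-3}$ on which no positive multiple of $-K$ has a non-zero section.
\end{theo}

Thus the pseudo-effectivity of $-K$, unlike that of $K$, is not a symplectic invariant. Note that such a $Y$ is not a degeneration of Fano manifolds, and carries no effective $\mathbb{Q}$-divisor $\Delta$ with $K_Y+\Delta\equiv0$.

The manifold $Y$ is the projectivization of a topologically trivial vector bundle. The heart of the matter is the following statement.

\begin{theo}\label{bundle} For all integers $r\geq3$ and $q\geq1$, there is a topologically trivial algebraic vector bundle $E$ of rank $r$ on $\PP^3$ such that
$$H^0(\PP^3,\Sym^kE\otimes\OO(j))=0\quad\text{for all } k\geq0,\ j<qk.$$
\end{theo}

The next result shows that dimension $5$ is the first in which examples of this kind exist.

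\begin{prop}\label{sharp} Let $E$ be a topologically trivial vector bundle on a projective manifold $B$. If $\dim\PP(E)\leq4$, then $\OO_{\PP(E)}(1)$ is pseudo-effective. If moreover $B$ is Fano, $-K_{\PP(E)}$ is big.
\end{prop}

Part (b) of the question is easier, and we answer it in all dimensions.

\begin{theo}\label{mds} For every $n\geq3$, there is a projective $n$-fold which is symplectomorphic to a product of projective spaces and is not a Mori dream space.
\end{theo}

\begin{rema}{\rm We do not settle Question \ref{question}(a) in dimensions $3$ and $4$. Proposition \ref{sharp} only shows that a counterexample there cannot be the projectivization of a topologically trivial bundle over a Fano manifold.}
\end{rema}

\begin{rema}{\rm The tools we use are classical. The comparison of symplectic forms on projective bundles is an instance of Thurston's construction and Moser's argument (see \cite{mcduffsalamon}). Our bundles come from a variant of the Serre construction \cite{hartshorne}. Deformations of rank $2$ bundles on $\PP^2$, such as those used for Theorem \ref{mds}, were studied by Str{\o}mme \cite{stromme}. Blow-ups of general points were already used in \cite{ghps} to produce projective bundles which are not Mori dream spaces.}
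\end{rema}

Let us explain the difficulty in Theorem \ref{bundle}. The obvious bundles with trivial Chern classes, such as the limits of the trivial bundle, have many symmetric tensors. A bundle $E$ as in the theorem has to be unstable, so it contains a subsheaf $G$ of positive slope, and the symmetric powers of $G$ must have no sections. We take for $G$ a twist of a pull-back of the null correlation bundle. The twist is small enough for the jumping lines to force this vanishing, and large enough to make $c_1(G)^2-c_2(G)$ positive. In rank $3$, the quotient $E/G$ is a twisted ideal sheaf of a curve $Z$. The equation $c_2(E)=0$ says that $Z$ has degree $c_1(G)^2-c_2(G)$. The remaining equation $c_3(E)=0$ prescribes the arithmetic genus of $Z$, which plays no role in the vanishing of sections and can be adjusted freely in the required range.

In section \ref{sec1} we collect the facts we need about projective bundles and prove Proposition \ref{sharp}. The bundle $E$ is constructed in section \ref{sec2}. Theorems \ref{main}, \ref{bundle} and \ref{mds} are proved in section \ref{sec3}.

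\section{Study of topologically trivial projective bundles}\label{sec1}

We work over $\mathbb{C}$. For a vector bundle $E$ of rank $r$ on a projective manifold $B$, we denote by $\pi:\PP(E)\to B$ the bundle of rank one quotients of $E$, and by $\xi$ the class of $\OO_{\PP(E)}(1)$. Divisors on $B$ and their pull-backs are denoted by the same letter. For $k\geq0$ and a divisor $A$ on $B$, we have
\begin{equation}\label{basic}
H^0(\PP(E),k\xi+A)=H^0(B,\Sym^kE\otimes\OO(A)),\qquad -K_{\PP(E)}=r\xi-K_B-c_1(E).
\end{equation}

\begin{lemm}\label{moser} Assume that $E$ is topologically trivial, and let $\eta$ be a K\"ahler form on $B$. For $t\gg0$, there is a K\"ahler form on $\PP(E)$ for which it is symplectomorphic to $(B\times\PP^{r-1},t\eta+\omega_{FS})$.
\end{lemm}

{\bf Proof.} Choose a $C^\infty$ trivialization of $E$, and endow $E$ with the constant Hermitian metric. This identifies $\PP(E)$ with $B\times\PP^{r-1}$ as a differentiable manifold. Let $\nabla_0$ be the trivial connection and $\nabla_1$ the Chern connection of $E$. The unitary connection $\nabla_u=(1-u)\nabla_0+u\nabla_1$ induces a connection on the quotient $\OO(1)$ of $\pi^*E$. Let $\theta_u$ be its Chern form.

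The forms $\theta_u$ are closed and cohomologous, and they restrict to $\omega_{FS}$ on the fibres. The $\theta_u$-orthogonal of the vertical tangent space projects isomorphically to the tangent space of $B$. By compactness, it follows that for $t\gg0$ the form $\theta_u+t\pi^*\eta$ is non-degenerate for all $u\in[0,1]$.

For $u=0$ this is the product form. For $u=1$ it is a K\"ahler form on $\PP(E)$ when $t\gg0$, because $\theta_1$ is of type $(1,1)$ and positive on the fibres. One concludes by Moser's theorem.
\cqfd

\begin{lemm}\label{top} A complex vector bundle of rank $r\geq n$ on $\PP^n$ with $\ch=r$ is topologically trivial.
\end{lemm}

{\bf Proof.} The topological $K$-theory of $\PP^n$ has no torsion, so the Chern character is injective on it. The bundle is thus stably trivial. A stably trivial complex bundle of rank $r$ on a CW complex of dimension $\leq2r$ is trivial.
\cqfd

\begin{lemm}\label{psef} Let $A$ be an ample divisor and $M$ a $\mathbb{Q}$-divisor on $B$. Then $D=\xi+M$ is pseudo-effective if and only if, for every rational $t>0$, some positive multiple of $D+tA$ has a non-zero section. In this case $D+tA$ is big for all $t>0$.
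\end{lemm}

{\bf Proof.} The condition is sufficient because the pseudo-effective cone is closed. Conversely, write
$$D+tA=(1-\epsilon)D+\epsilon\Big(D+\frac t\epsilon A\Big).$$
For small $\epsilon>0$ the last term is ample. Hence $D+tA$ is big when $D$ is pseudo-effective.
\cqfd

{\bf Proof of Proposition \ref{sharp}.} The second assertion follows from the first, by (\ref{basic}) and Lemma \ref{psef} applied with $A=-K_B$. To prove the first, we may assume that $r\geq2$ and $b:=\dim B\geq1$. If $b=1$, it follows from Riemann--Roch and Lemma \ref{psef}.

Let now $b\geq2$. A vector bundle with vanishing $c_1$ and $c_2$ which is slope semistable for some ample divisor is nef \cite[Theorem IV.4.1]{nakayama}. So we may assume that $E$ is unstable for every ample divisor. There are two cases.

\smallskip
1) $r=2$. Fix an ample divisor $A$, and let $\OO(M)\subset E$ be a saturated invertible subsheaf with $M\cdot A^{b-1}>0$. The inclusion vanishes on a subscheme of codimension $\geq2$. Let $\mu:B'\to B$ be a smooth projective birational model on which this subscheme becomes a divisor $F$. Then $F$ is exceptional, and $M'=\mu^*M+F$ defines a subbundle of $\mu^*E$. Hence
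$$M'^2=-\mu^*c_2(E)=0,\qquad M'\cdot\mu^*A^{b-1}>0.$$

Let $A_1,\ldots,A_{b-1}$ be ample real classes on a smooth projective birational model dominating $B'$. If we had $M'\cdot A_1\cdots A_{b-1}=0$, the Hodge index theorem and the equality $M'^2=0$ would make $M'$ numerically trivial, which is not the case. As the ample cone is connected and contains the pull-back of $A$ in its closure, all these intersection numbers are positive. By the duality theorem of \cite{bdpp}, $M'$ is pseudo-effective, and so is $M=\mu_*M'$. Since $\xi-M$ is effective, we are done.

\smallskip
2) $r=3$ and $b=2$. For an ample $\mathbb{Q}$-divisor $A$, let $G_A\subset E$ be the largest term of the Harder--Narasimhan filtration whose graded pieces all have positive slope. It is locally free, of rank $1$ or $2$.

Assume that $G=G_A$ has rank $2$ for some $A$. Then $E/G$ is the twist by a line bundle of the ideal sheaf of a finite subscheme $W$, and the vanishing of $c_1(E)$ and $c_2(E)$ gives
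$$c_1(G)^2-c_2(G)={\rm length}\,W\geq0.$$
Thus on the $3$-fold $\PP(G)$ we have, for $t>0$,
$$(\xi+tA)^3=c_1(G)^2-c_2(G)+3t\,c_1(G)\cdot A+3t^2A^2>0.$$
The Harder--Narasimhan slopes of $\Sym^kG$ are positive. By Serre duality, it follows that $H^2(B,\Sym^kG\otimes\OO(ktA))=0$ for rational $t>0$ and $k$ large and divisible. Riemann--Roch then provides a non-zero section of $\Sym^kG\otimes\OO(ktA)$, hence of $\Sym^kE\otimes\OO(ktA)$, and Lemma \ref{psef} applies.

Assume finally that $G_A$ has rank $1$ for every $A$. Then $G_A$ is the only saturated invertible subsheaf of $E$ of positive $A$-degree. Fix $A_0$ and write $G_{A_0}=\OO(M)$. If $M$ were not pseudo-effective, there would be an ample $\mathbb{Q}$-divisor $A_1$ with $M\cdot A_1=0$. The distinct subsheaves $G_{A_0}$ and $G_{A_1}$ would then both have positive degree with respect to $A_1+\epsilon A_0$ for small $\epsilon>0$, a contradiction. So $M$ is pseudo-effective, and we conclude as in the first case.
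\cqfd

\section{Construction of a bundle on $\PP^3$}\label{sec2}

We denote by $h$ the hyperplane class of $\PP^3$. In this section we prove the case $q=1$ of Theorem \ref{bundle}, in the following form.

\begin{prop}\label{construction} For every $r\geq3$, there is a vector bundle $E$ on $\PP^3$ such that $\ch(E)=r$ and $H^0(\PP^3,\Sym^kE\otimes\OO(j))=0$ for all $k\geq0$ and $j<k$.
\end{prop}

We need three lemmas. For $d\geq1$, let $f_d:\PP^3\to\PP^3$ be the morphism which raises each coordinate to the power $d$. The monomials with all exponents $<d$ form a basis of $\mathbb{C}[x_0,\ldots,x_3]$ over $\mathbb{C}[x_0^d,\ldots,x_3^d]$. Hence $f_{d*}\OO(l)$ is a direct sum of line bundles $\OO(i)$ with
\begin{equation}\label{push}
\frac{l-4(d-1)}{d}\leq i\leq\frac ld.
\end{equation}

The contact form $\theta=x_0dx_1-x_1dx_0+x_2dx_3-x_3dx_2$ is a nowhere vanishing section of $\Omega_{\PP^3}(2)$. It defines the null correlation bundle $N$, of rank $2$, by the exact sequence
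\begin{equation}\label{null}
0\to\OO(-1)\stackrel{\theta}{\to}\Omega_{\PP^3}(1)\to N\to0.
\end{equation}
We put $N_d=f_d^*N$.

\begin{lemm}\label{nullcor} The bundle $N_d$ has the following properties.
\begin{enumerate}
\item[(i)] $\ch(N_d)=2-d^2h^2$.
\item[(ii)] For $l\geq d$, $N_d(l)$ is globally generated and $H^2(\PP^3,N_d(l))=0$.
\item[(iii)] $H^0(\PP^3,\Sym^kN_d\otimes\OO(l))=0$ for $k\geq0$ and $l<kd$.
\end{enumerate}
\end{lemm}

{\bf Proof.} By (\ref{null}) and the Euler sequence, $\ch(N)=4-e^h-e^{-h}=2-h^2$. This gives (i).

The bundle $N(1)$ is a quotient of $\Omega_{\PP^3}(2)$, hence is globally generated. So is therefore $N_d(l)$ for $l\geq d$. Since all the twists of $\Omega_{\PP^3}$ have vanishing $H^2$, the group $H^2(N(i))$ injects into $H^3(\OO(i-1))$, and thus vanishes for $i\geq-2$. When $l\geq d$, the integers $i$ occurring in (\ref{push}) are $>-3$. Now (ii) follows from the projection formula.

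A point of $\PP(N)$ is a point $x\in\PP^3$ together with a tangent direction at $x$ on which $\theta$ vanishes. Let $\ell$ be the line through $x$ in this direction. The restriction of $\theta$ to $\ell$ is a section of $\Omega_\ell(2)\cong\OO_\ell$ which vanishes at $x$, hence is zero. Thus the surjection
$$\Omega_{\PP^3}(1)_{\mid\ell}\to\Omega_\ell(1)\cong\OO_\ell(-1)$$
factors through $N_{\mid\ell}$. It defines a curve in $\PP(N)$ through the given point, of degree $-1$ with respect to $\xi$ and $1$ with respect to $h$. As these curves cover $\PP(N)$, the divisor $k\xi+ih$ has no non-zero section for $i<k$. This proves (iii) for $d=1$. The general case follows from the projection formula, since for $l<kd$ the integers in (\ref{push}) satisfy $i<k$.
\cqfd

In what follows, curves are not assumed to be connected. The normal bundle of a smooth curve $Z\subset\PP^3$ is denoted by $\mathcal{N}_Z$.

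\begin{lemm}\label{curve} Let $\delta$ and $\nu$ be positive integers such that $\nu$ is even, $\nu\geq2\delta$ and $\delta\geq3(1+\sqrt{\nu})$. There is a smooth curve $Z\subset\PP^3$ of degree $\delta$ such that $\det\mathcal{N}_Z$ is globally generated, of total degree $\nu$.
\end{lemm}

{\bf Proof.} By Gauss's theorem, every non-negative integer is a sum of three triangular numbers. So we can write
$$\nu-2\delta=\sum_{i=1}^3e_i(e_i-1),\qquad e_i\geq1.$$
We have $e_i\leq1+\sqrt\nu$, hence $e_1+e_2+e_3\leq\delta$. Take three smooth plane curves of degrees $e_1,e_2,e_3$, and $\delta-e_1-e_2-e_3$ lines. After moving them by general elements of $PGL_4$, they are pairwise disjoint. Let $Z$ be their union.

On a plane curve of degree $e$, the determinant of the normal bundle is the restriction of $\OO(e+1)$. It is globally generated, of degree $e(e-1)+2e$. Summing over the components of $Z$, we find $\deg\mathcal{N}_Z=(\nu-2\delta)+2\delta=\nu$.
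\cqfd

\begin{lemm}\label{serre} Let $Z\subset\PP^3$ be a smooth curve with $\det\mathcal{N}_Z$ globally generated. Let $G$ be a vector bundle of rank $2$ on $\PP^3$, and $m$ an integer such that $G(m)$ is globally generated and $H^2(\PP^3,G(m))=0$. Then there is an extension
\begin{equation}\label{ext}
0\to G\to E_0\to\II_Z(-m)\to0
\end{equation}
in which $E_0$ is locally free.
\end{lemm}

{\bf Proof.} We have
$$\mathcal{H}om(\II_Z(-m),G)=G(m),\qquad\mathcal{E}xt^1(\II_Z(-m),G)=\det\mathcal{N}_Z\otimes G(m)_{\mid Z}.$$
By the local-to-global spectral sequence and the vanishing of $H^2(G(m))$, the map
$${\rm Ext}^1(\II_Z(-m),G)\to H^0(Z,\det\mathcal{N}_Z\otimes G(m)_{\mid Z})$$
is surjective. The bundle on the right is globally generated of rank $2$ on a curve, so it has a nowhere vanishing section $v$. Let $E_0$ be an extension whose class maps to $v$.

The sheaf $E_0$ is locally free away from $Z$. Near a point of $Z$, choose local equations $y_1,y_2$ of $Z$, trivialize the line bundles, and lift $v$ to a local section $\tilde v$ of $G$. Then $E_0$ is the push-out by $\tilde v$ of the Koszul resolution of $\II_Z$. In other words, it is the cokernel of
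$$(\tilde v,y_2,-y_1):\OO\to G\oplus\OO\oplus\OO.$$
This map does not vanish at the given point, so its cokernel is locally free there.
\cqfd

{\bf Proof of Proposition \ref{construction}.} Let $\rho=r-3$. For a large integer $s$, we put
$$a=2s,\qquad d=3s,\qquad m=2a-\rho,$$
\begin{equation}\label{numbers}
\delta=a^2-d^2+\frac{m^2+\rho}{2},\qquad\nu=2ad^2-2m\delta+\frac{m^3+\rho-2a^3}{3}.
\end{equation}
Since $m+\rho=2a$, the integer $m^2+\rho$ is even, and
$$m^3+\rho-2a^3\equiv m+\rho-2a=0\pmod 6.$$
Thus $\delta$ is an integer and $\nu$ is an even integer. When $s$ tends to infinity,
$$\delta=3s^2+O(s),\qquad\nu=28s^3+O(s^2).$$
We fix $s$ so large that $\delta$ and $\nu$ satisfy the assumptions of Lemma \ref{curve}, and that $m\geq1$ and $a+m\geq d$.

Let $Z$ be the curve given by Lemma \ref{curve}, and let $G=N_d(a)$. By Lemma \ref{nullcor}(ii), we can apply Lemma \ref{serre} and we get a bundle $E_0$ of rank $3$. We define
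$$E=E_0\oplus\OO(-1)^{\oplus\rho}.$$

Let us first compute $\ch(E)$. Grothendieck--Riemann--Roch gives $\ch(\OO_Z)=\delta h^2-\frac\nu2h^3$. Using Lemma \ref{nullcor}(i), we obtain
\begin{align*}
\ch(G)&=2+2ah+(a^2-d^2)h^2+\Big(\frac{a^3}{3}-ad^2\Big)h^3,\\
\ch(\II_Z(-m))&=1-mh+\Big(\frac{m^2}{2}-\delta\Big)h^2+\Big(-\frac{m^3}{6}+m\delta+\frac\nu2\Big)h^3,\\
\ch(\OO(-1)^{\oplus\rho})&=\rho-\rho h+\frac\rho2h^2-\frac\rho6h^3.
\end{align*}
In the sum, the coefficients of $h$, $h^2$ and $h^3$ vanish by the definitions of $m$, $\delta$ and $\nu$ respectively. Hence $\ch(E)=r$.

It remains to prove the vanishing. On $U=\PP^3\setminus Z$, $G$ is a subbundle of $E$ with quotient $\OO(-m)\oplus\OO(-1)^{\oplus\rho}$. Therefore $(\Sym^kE\otimes\OO(j))_{\mid U}$ has a filtration whose graded pieces are restrictions of bundles of the form
\begin{equation}\label{graded}
\Sym^iG\otimes\OO(j-w)=\Sym^iN_d\otimes\OO(j+ia-w),\qquad0\leq i\leq k,\quad w\geq k-i.
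\end{equation}
If $j<k$, we have
$$j+ia-w<i(a+1)\leq id.$$
By Lemma \ref{nullcor}(iii), the bundles (\ref{graded}) have no non-zero section on $\PP^3$. As $Z$ has codimension $2$, they have none on $U$ either. It follows that $\Sym^kE\otimes\OO(j)$ has no non-zero section on $U$, hence none on $\PP^3$.
\cqfd

\begin{rema}\label{example}{\rm For $r=3$ one can use the small values $a=5$, $d=7$, $m=10$. Then (\ref{numbers}) gives $\delta=26$ and $\nu=220$. These are the invariants of the disjoint union $Z$ of a smooth plane curve of degree $13$, a smooth plane quartic and nine lines. We get a bundle
$$0\to N_7(5)\to E\to\II_Z(-10)\to0$$
with vanishing Chern classes. In (\ref{graded}) we now have $w=10(k-i)$, so that $\Sym^kE\otimes\OO(j)$ has no non-zero section for $j<2k$. By Lemma \ref{psef}, the anticanonical class $3\xi+4h$ of the $5$-fold $\PP(E)$ is not pseudo-effective.}
\end{rema}

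\section{Proofs of the main results}\label{sec3}

{\bf Proof of Theorem \ref{bundle}.} Let $E$ be the bundle of Proposition \ref{construction}, and let $E_q=f_q^*E$. We have $\ch(E_q)=r$, so $E_q$ is topologically trivial by Lemma \ref{top}. By (\ref{push}) and the projection formula, $H^0(\Sym^kE_q\otimes\OO(j))$ is a direct sum of spaces $H^0(\Sym^kE\otimes\OO(i))$ with $i\leq j/q$. If $j<qk$, then $i<k$ and all these spaces vanish.
\cqfd

{\bf Proof of Theorem \ref{main}.} Choose a finite surjective morphism $p:B\to\PP^3$, and an integer $b>0$ such that $K_B+b\,p^*h$ is linearly equivalent to an effective divisor. Let $q>b/r$ be an integer, let $E_q$ be the bundle of rank $r$ given by Theorem \ref{bundle}, and put
$$Y=\PP(p^*E_q).$$
The bundle $p^*E_q$ is topologically trivial, so the first property follows from Lemma \ref{moser}.

By (\ref{basic}) we have $-K_Y=r\xi-K_B$. Assume that this class is pseudo-effective. Then so is
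$$r\xi+b\,p^*h=-K_Y+(K_B+b\,p^*h).$$
This last class is the pull-back of $r\xi+bh$ under the finite surjective morphism $Y\to\PP(E_q)$. Pushing it forward, we find that $\xi+\frac br h$ is pseudo-effective on $\PP(E_q)$.

Choose a rational number $t$ with $b/r<t<q$. By Lemma \ref{psef}, the bundle $\Sym^kE_q\otimes\OO(kt)$ has a non-zero section for some $k>0$ with $kt\in\mathbb{Z}$. As $kt<qk$, this contradicts Theorem \ref{bundle}.

The last assertion is the case $B=\PP^3$, $r=n-2$.
\cqfd

{\bf Proof of Theorem \ref{mds}.} Let $Z\subset\PP^2$ consist of $16$ very general points. Let $S$ be the blow-up of $\PP^2$ along $Z$, with exceptional curves $F_1,\ldots,F_{16}$, and let $h$ now denote the class of a line. By Nagata's theorem \cite{nagata}, a plane curve of degree $e$ with multiplicities $m_i$ at the points of $Z$ satisfies $4e>\sum m_i$. Hence the divisor $4h-\sum F_i$ is nef on $S$, and none of its positive multiples is effective.

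Since $H^2(\PP^2,\OO(8))=0$, the map ${\rm Ext}^1(\II_Z(-4),\OO(4))\to H^0(\OO_Z)$ is surjective. Choose a class whose image vanishes at no point of $Z$. The local computation in the proof of Lemma \ref{serre} shows that in the corresponding extension
$$0\to\OO(4)\to E\to\II_Z(-4)\to0,$$
the sheaf $E$ is locally free. We have $c_1(E)=0$ and $c_2(E)=-16+16=0$. By Lemmas \ref{top} and \ref{moser}, $Y=\PP(E)$ is symplectomorphic to $\PP^2\times\PP^1$ for suitable K\"ahler forms.

The inclusion $\OO(4)\subset E$ defines a divisor $\Sigma\in|\xi-4h|$. It is equal to $\PP(\II_Z(-4))$, hence isomorphic to $S$, and $\xi_{\mid\Sigma}=-4h-\sum F_i$. Consider the class
$$D=\xi+8h=\Sigma+12h,\qquad D_{\mid\Sigma}=4h-\sum F_i.$$
It has non-negative degree on the irreducible curves not contained in $\Sigma$, by the first formula, and on those contained in $\Sigma$, by the second. So $D$ is nef. On the other hand, every section of a positive multiple of $D$ vanishes on $\Sigma$. Thus $D$ is not semi-ample, and $Y$ is not a Mori dream space.

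For $n>3$, the manifold $Y\times\PP^{n-3}$ is symplectomorphic to $\PP^2\times\PP^1\times\PP^{n-3}$, and the pull-back of $D$ to it is again nef and not semi-ample.
\cqfd

\begin{thebibliography}{99}

\bibitem{bchm} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan.
\newblock Existence of minimal models for varieties of log general type.
\newblock {\em J. Amer. Math. Soc.}, 23:405--468, 2010.

\bibitem{bdpp} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell.
\newblock The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension.
\newblock {\em J. Algebraic Geom.}, 22:201--248, 2013.

\bibitem{ghps} J. Gonz\'alez, M. Hering, S. Payne and H. S\"u{\ss}.
\newblock Cox rings and pseudoeffective cones of projectivized toric vector bundles.
\newblock {\em Algebra Number Theory}, 6:995--1017, 2012.

\bibitem{hartshorne} R. Hartshorne.
\newblock Stable vector bundles of rank $2$ on $\PP^3$.
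\newblock {\em Math. Ann.}, 238:229--280, 1978.

\bibitem{hukeel} Y. Hu and S. Keel.
\newblock Mori dream spaces and GIT.
\newblock {\em Michigan Math. J.}, 48:331--348, 2000.

\bibitem{kollar} J. Koll\'ar.
\newblock Low degree polynomial equations: arithmetic, geometry and topology.
\newblock In {\em European Congress of Mathematics, Vol. I (Budapest, 1996)}, Progr. Math. 168, pages 255--288. Birkh\"auser, Basel, 1998.

\bibitem{mcduffsalamon} D. McDuff and D. Salamon.
\newblock {\em Introduction to symplectic topology}.
\newblock Third edition, Oxford University Press, 2017.

\bibitem{nagata} M. Nagata.
\newblock On the 14-th problem of Hilbert.
\newblock {\em Amer. J. Math.}, 81:766--772, 1959.

\bibitem{nakayama} N. Nakayama.
\newblock {\em Zariski-decomposition and abundance}.
\newblock MSJ Memoirs 14, Mathematical Society of Japan, Tokyo, 2004.

\bibitem{ruan} Y. Ruan.
\newblock Virtual neighborhoods and pseudo-holomorphic curves.
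\newblock {\em Turkish J. Math.}, 23:161--231, 1999.

\bibitem{stromme} S. A. Str{\o}mme.
\newblock Deforming vector bundles on the projective plane.
\newblock {\em Math. Ann.}, 263:385--397, 1983.

\bibitem{tausik} N. Tausik.
\newblock Gromov--Witten nonvanishing and symplectic deformations of toric varieties.
\newblock arXiv:2611.13422, 2026.

\bibitem{tvv} D. Testa, A. V\'arilly-Alvarado and M. Velasco.
\newblock Big rational surfaces.
\newblock {\em Math. Ann.}, 351:95--107, 2011.

\bibitem{tian} Z. Tian.
\newblock Symplectic geometry of rationally connected threefolds.
\newblock {\em Duke Math. J.}, 161:803--843, 2012.

\end{thebibliography}
\end{document}
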